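# Particle separation via negative mobility with unlimited selectivity and optimal speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medicine and materials processing both need to sort small particles by size. One proposed method uses negative mobility: in a driven periodic potential, particles whose friction lies in a narrow window drift against a constant force. We determine analytically what this method can achieve for an inertial Brownian particle in a sinusoidal potential. For harmonic driving and a sufficiently high barrier, the window can be made arbitrarily narrow while the drift per cycle stays bounded away from zero. The external force alone moves it over an arbitrarily wide range. The mechanism is a resonance at which the damping factor per half cycle is a quadratic algebraic integer. For general symmetric driving we derive two speed limits, valid at every temperature. We prove that at low temperature a single waveform approximates any continuous velocity–size profile between them. Any compact set of reversible sizes can thus be extracted with arbitrarily sharp edges, at a speed arbitrarily close to the maximum.

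## I. Introduction

The size of a cell, an organelle or a colloid often reveals its condition or function, and many microfluidic devices are built to sort by it [1]. Sorting is especially clean when the wanted particles and the rest travel in opposite directions. Negative mobility, which is drift against a static force, offers this possibility. It was predicted for structured channels [2] and driven inertial particles [3,4], and observed for colloids and mitochondria [5].

Słapik and Spiechowicz [6] turned the effect into a tunable size filter. Simulating nearly $10^9$ parameter sets, they found regimes in which only one window of friction coefficients is reversed. Its relative width is about $0.06$ in their worked example and often smaller elsewhere, and the external force shifts it by a factor of up to seven. They found no clear rule linking the effect to the parameters, and examined numerically which sizes can be isolated. Related schemes select by mass, over nearly two decades [7], or are tuned by temperature [8]. Later work has mapped the parameter space [9] and obtained negative mobility without inertia from active noise [10]. A linear-response theory exists for spatially varying forces [11]. Multispecies sorting has been designed for driven lattices [12], and Bogunovic et al. [13] reverse any subset of finitely many species in a two-dimensional ratchet. They note that their protocol cannot resolve a continuum of sizes.

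In this work we establish the limits of the method. For the harmonically driven model of Ref. [6], we derive an asymptotic formula for the velocity and prove that neither the selectivity nor the tuning range is bounded. We then allow any symmetric waveform in the same potential. For this class we characterize all velocity–size profiles attainable at low temperature, including the largest possible speed against the bias. No simulations are used.

Section II defines the model. Section III gives the speed limits and the resonance formula. Section IV treats separation by harmonic driving, and Sec. V treats designed waveforms. Section VI concludes, and the proofs follow in Methods.

## II. Model

A particle of mass $M$ and friction coefficient $\Gamma$ moves at temperature $T$ in a sinusoidal potential of period $L$ and amplitude $\Delta U$. With length unit $L/2\pi$ and time unit $(L/2\pi)\sqrt{M/\Delta U}$, it obeys

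$$\ddot x+\gamma\dot x=-\sin x+A(t)+f+\sqrt{2\gamma D}\,\zeta(t).\tag{1}$$

Here $\zeta=\dot W$ is unit Gaussian white noise, $f>0$ is the bias, and

$$\gamma=\frac{\Gamma L}{2\pi\sqrt{M\Delta U}},\qquad D=\frac{k_BT}{\Delta U}.$$

As in Ref. [6], species differ only in $\gamma$, which represents size through Stokes' law. The frictions, frequencies and forces of that paper are $2\pi$ times ours, while $D$ and the velocity are the same.

We call a drive *symmetric* if it is smooth and $A(t+\mathsf T)=-A(t)$ for some $\mathsf T>0$. The harmonic drive $A=a\cos\omega t$ is an example.

### A. The directed velocity

For $D>0$, Eq. (1) with $x$ taken modulo $2\pi$ has a unique time-periodic stationary state, whose velocity moments are finite. The ratio $x(t)/t$ converges almost surely to the mean velocity $\langle v\rangle$ of that state, for every initial condition [11, Propositions 1 and 2].

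For a symmetric drive, the map $x(t)\mapsto-x(t+\mathsf T)$ reverses the bias. Hence $\langle v\rangle$ is odd in $f$. There is no ratchet current, and $\langle v\rangle<0$ means negative mobility.

## III. Negative mobility

### A. Speed limits

Consider the noiseless pendulum with rectified force,

$$\ddot s+\gamma\dot s=h+|\sin s|.\tag{2}$$

A *running solution* has $\dot s=p(s)$, with $p$ positive and $\pi$-periodic. There is at most one. Let

$$V(\gamma,h)=\pi\Big/\int_0^\pi\frac{ds}{p(s)}$$

be its mean speed, and put $V=0$ if there is none. In Methods we show that $V(\gamma,-f)>0$ exactly when $f<f_c(\gamma)$. The threshold $f_c$ is nonincreasing, is at most $2/\pi$, and is positive exactly for $\gamma<2$.

**Theorem 1.** *For every symmetric drive and every $D>0$,*

$$-V(\gamma,-f)\le\langle v\rangle\le V(\gamma,f).\tag{3}$$

*For $D=0$, the same bounds hold for all limit points of $x(t)/t$ on every trajectory.*

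Thus no drive reverses a particle with $f\ge f_c(\gamma)$. The value $\gamma=2$ is the classical threshold for strongly damped, nonchaotic behaviour of the pendulum [14]. Section V shows that both bounds in (3) are sharp for $f<2/\pi$.

### B. Resonances under harmonic driving

For $A=a\cos\omega t$, define

$$g=\frac\gamma\omega,\quad \phi=\frac f{\omega^2},\quad \vartheta=\frac D{\omega^2},\quad \lambda=e^{-\pi g},\quad Z=\frac{a}{\omega^2\sqrt{1+g^2}},$$

$$\chi=Z-\frac\pi4,\qquad \kappa=\frac1{\omega^2}\sqrt{\frac{2\pi}Z},\qquad K=\kappa\,\frac{1-\lambda}{g}.$$

The free particle oscillates with amplitude $Z$. When $Z$ is large, the potential acts only at the turning points, where it delivers kicks of strength $K$. Strong kicks destroy almost all correlations. A correlation among four successive turning points survives when the damping factor $\lambda$ solves a quadratic equation with integer coefficients.

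A *resonance* $r$ is a number $\lambda_r=e^{-\pi g_r}\in(0,1)$ satisfying

$$\lambda_r^2+b\lambda_r=c,\qquad b,c\in\mathbb Z.$$

It is irrational and determines $b$ and $c\ne0$. The other root is $-q$, where $q=\lambda_r+b=c/\lambda_r$, so $|q|>1$. Put

$$Q_r=\frac{\pi(1+b-c)}{g_r}=\frac{\pi(1-\lambda_r)(1+q)}{g_r},\qquad \Lambda_r(x)=J_c(x)\prod_{j\ge1}J_0(\lambda_r^jx),$$

$$\Sigma_r=\frac{\pi g_r(1+b^2+c^2)-\nu_r}{g_r^2},\qquad \nu_r=(1-\lambda_r^2)(1-q+q^2),$$

where $J_m$ are Bessel functions. With $\operatorname{sinc}x=(\sin x)/x$, the contribution of $r$ is

$$\begin{aligned}S_r={}&(-1)^{b+c}(1+q)\operatorname{sinc}(\phi Q_r)\,e^{-\vartheta\Sigma_r}\cos[2(b+c-1)\chi]\\&\times KJ_{b-1}(K)\,J_{b+c}\big(K(\lambda+b)\big)\,\Lambda_r\big(K(\lambda^2+b\lambda-c)\big).\end{aligned}\tag{4}$$

**Proposition 2.** *Let $(g,\phi,\vartheta)$ range over a compact subset of $(0,\infty)^3$, and let $\eta>0$. For every sufficiently large $n_0$ there is $K_0$ with the following property. If $K$ stays in a compact subset of $[K_0,\infty)$ and $\omega$ is sufficiently small, then*

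$$\Big|\frac{\gamma\langle v\rangle}{f}-1-\sum_{r:\ |b|,|c|\le n_0}S_r\Big|<\eta.\tag{5}$$

Since $\Lambda_r$ vanishes at infinity, $S_r\to0$ when $K|\lambda-\lambda_r|\to\infty$. Away from the resonances, the particle therefore drifts at its free velocity $f/\gamma$. Each resonance has width of order $1/K$. Its height does not decrease with $K$: the large-argument asymptotics of $J_m$ give $|S_r|\le\mathcal E_r+o(1)$, where

$$\mathcal E_r=B_r\,e^{-\vartheta\Sigma_r}|\operatorname{sinc}\phi Q_r|,\qquad B_r=\frac{2|1+q|}{\pi\sqrt{|q|}}\max_x|\Lambda_r(x)|.\tag{6}$$

## IV. Tunable particle separation

A resonance can reverse the drift if $\mathcal E_r>1$. We show that the bias can be set so that exactly one resonance passes this threshold.

**Theorem 3.** *There are constants $g_*,C_*>0$, with $e^{-\pi g_*}$ a resonance, such that for every $R>1$ there is $\beta>0$ with the following property. Let $\delta>0$, and let $D>0$ be sufficiently small. For every target*

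$$\gamma^*\in[C_*\sqrt D,\;RC_*\sqrt D]$$

*there are $a,\omega,f>0$, with $|\gamma^*/(g_*\omega)-1|<\delta$, for which the harmonic drive gives*

$$\langle v\rangle(\gamma^*)\le-\beta\omega$$

*and*

$$\langle v\rangle(\gamma)\ge\beta\omega\quad\text{whenever }\gamma^*/R\le\gamma\le R\gamma^*\text{ and }|\gamma/\gamma^*-1|\ge\delta.$$

The resolution $\delta$ and the range $R$ are independent and arbitrary. The constant $\beta$ does not depend on $\delta$, so the target retreats by a fixed fraction of a lattice period per cycle however sharp the filter is. The selected size follows the linear law $\gamma^*\simeq g_*\omega$. The potential and the temperature stay fixed throughout the tuning range.

The ratio $\gamma/\sqrt D=\Gamma L/(2\pi\sqrt{Mk_BT})$ does not involve $\Delta U$. The theorem therefore applies to any species for which this ratio is at least $C_*$, once the barrier is high enough.

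The parameters $a$, $\omega$ and $f$ must be adjusted together, and $\beta$ may be small. Inside the window, the factor containing $\chi$ makes the velocity oscillate with $\gamma$. The theorem guarantees that the target is extracted and that every extracted particle in the stated range lies within relative distance $\delta$ of it.

## V. Tailoring particle separation

We next ask which dependence of velocity on size can be produced when the waveform is free to choose. Theorem 1 restricts each species separately. One might expect further restrictions, because all species feel the same force. At low temperature there are none.

**Theorem 4.** *Let $0<f<2/\pi$, let $I\subset(0,\infty)$ be a compact interval, and let $w$ be a continuous function on $I$ with*

$$-V(\gamma,-f)\le w(\gamma)\le V(\gamma,f).\tag{7}$$

*For every $\eta>0$ and every sufficiently small $D>0$, there is a symmetric drive, consisting of finitely many odd harmonics, such that*

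$$\sup_{\gamma\in I}|\langle v\rangle(\gamma)-w(\gamma)|<\eta.$$

By Theorem 1, condition (7) is also necessary. The two theorems therefore describe exactly the continuous profiles that can be approximated.

**Corollary 5.** *Let $S\subset I\cap(0,2)$ be compact and nonempty, let $0<f<f_c(\max S)$, and let $\delta,\eta\in(0,1)$. For every sufficiently small $D>0$, there is a symmetric drive with*

$$\langle v\rangle\le-(1-\eta)V(\gamma,-f)<0\quad\text{on }S,$$

$$\langle v\rangle\ge(1-\eta)V(\gamma,f)>0\quad\text{for }\gamma\in I,\ \operatorname{dist}(\gamma,S)\ge\delta.$$

To obtain it, take $w=-\rho V(\gamma,-f)+(1-\rho)V(\gamma,f)$. Here $\rho$ is a continuous cutoff equal to one on $S$, supported within $\delta$ of $S$ and where $V(\gamma,-f)>0$.

The set $S$ may be a single size, several bands, or everything in a band except a narrow notch. Both outgoing streams move arbitrarily close to their speed limits. In the units of Ref. [6], the sizes that can be isolated are exactly those with friction below $4\pi\approx12.57$. This includes the whole interval $[0.1,10]$ examined there.

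The construction has two parts. Short force pulses displace different species by independently chosen amounts, so that each feels its own effective potential $-u_\gamma(t)\cos y$. Each $u_\gamma$ is then designed to capture that species in a stable orbit of the required velocity.

## VI. Conclusion

Separation by negative mobility has no intrinsic limit on selectivity or tuning range, even with a single harmonic. With a general symmetric waveform, the only low-temperature constraint on the velocity–size profile is the pair of speeds of the rectified pendulum (2).

The constructions are asymptotic. Theorem 3 needs a high barrier and a large amplitude, and Theorem 4 gives no bound on amplitude, bandwidth or period. Both use a positive temperature. The best resolution at limited driving power, and the effect of hydrodynamic interactions, remain open.

## Methods

### A. Running solutions and proof of Theorem 1

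Let $G$ be Lipschitz and $\pi$-periodic. On a forward-moving solution of $\ddot s+\gamma\dot s=G(s)$, the energy $E=p^2/2$, with $p=\dot s$, satisfies

$$E'(s)=G(s)-\gamma\sqrt{2E}.\tag{8}$$

Two positive solutions obey $(E_1-E_2)'=-2\gamma(E_1-E_2)/(p_1+p_2)$. A running solution is therefore unique and attracts every solution that keeps moving forward. Its period map has slope below one, so it persists and varies continuously under small changes of $G$ and $\gamma$.

Large constants are supersolutions of (8). By comparison, a running solution exists if $G>0$. It survives, with larger $p$, when $G$ increases or $\gamma$ decreases.

For $G=h+|\sin s|$, averaging (8) gives $\gamma\bar p=h+2/\pi$. Running solutions thus exist on an open half-line $h>-f_c(\gamma)$, where $f_c$ is nonincreasing and $0\le f_c\le2/\pi$.

As $h\downarrow-f_c$, their energies decrease to a periodic solution $E_0\ge0$, which must have a zero $s_0$. There $E_0'=0$, so $G(s_0)=0$ and $E_0(s)\le(s-s_0)^2/2$ for $s>s_0$. The time to cross a cell diverges, and $V\downarrow0$.

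We have $f_c>0$ exactly when a running solution exists at $h=0$.

- Let $\gamma\ge2$. The line $p=\pi-s$ is a supersolution on $[0,\pi]$, because $(\gamma-1)(\pi-s)\ge\sin s$. A running solution would satisfy $p\le1/\gamma$, start below this line, and vanish at $\pi$. So none exists.
- Let $\gamma<2$. The point $s=\pi$ is a focus of $\ddot s+\gamma\dot s=\sin s$. The solution released from rest at $\pi/2$ reaches it with speed $p_1>0$. Every solution entering the cell with positive speed lies above this one. The period map sends $[p_1,\infty)$ into itself and lowers large speeds, so it has a fixed point.

*Comparison principle.* Suppose that $\ddot s+\gamma\dot s\le h+|\sin s|$. We claim that $\limsup s(t)/t\le V(\gamma,h)$.

For $h>-f_c$, choose a solution $P(s)$ of the phase-plane equation that lies above the running solution and has $P(s(0))>\dot s(0)$. It is defined on the whole line, and

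$$\frac d{dt}\big(\dot s-P(s)\big)\le-(\gamma+P')\big(\dot s-P(s)\big).$$

Hence $\dot s<P(s)$ at all times. Since $P$ approaches the running solution as $s\to\infty$, the claim follows. For $h\le-f_c$, apply it with $h'\downarrow-f_c$.

*Proof of Theorem 1.* Let $x_\pm$ solve (1) with biases $\pm f$ and the same noise. Then $s=(x_+-x_-)/2$ satisfies

$$\ddot s+\gamma\dot s=f-\sin s\,\cos\frac{x_++x_-}2.$$

Oddness of the velocity gives $s(t)/t\to\langle v\rangle$. Apply the comparison principle to $s$ with $h=f$, and to $-s$ with $h=-f$. For $D=0$, take $x_-(t)=-x_+(t+\mathsf T)$. Then $s-x_+$ is bounded, and the same argument applies. ∎

### B. Proof of Proposition 2

Reduction to kicks at stationary points of the phase is familiar from wave–particle dynamics [15]. It leads here to a noisy dissipative standard map [16], which we treat by the Fourier-path method of Ref. [17].

*Reduction to kicks.* Use the time $\tau=\omega t$, shifted so that the free periodic response is $Z\cos\tau$. Then $y=x-Z\cos\tau$ obeys

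$$y''+gy'=\phi-\omega^{-2}\sin(y+Z\cos\tau)+\sqrt{2g\vartheta}\,\zeta.$$

Let $\omega\to0$ along a sequence on which $g,\phi,\vartheta,\kappa$ and $\chi$ modulo $2\pi$ converge. Then $Z\to\infty$. On the period $[-\pi/2,3\pi/2]$, write

$$\omega^{-2}\int_{-\pi/2}^{\tau}e^{iZ\cos\sigma}d\sigma=\kappa e^{i\chi}\mathbf 1_{\tau>0}+\kappa e^{-i\chi}\mathbf 1_{\tau>\pi}+\Psi(\tau).$$

By van der Corput's lemma and stationary phase [18], $\Psi$ is uniformly bounded and tends to zero except at $0$ and $\pi$. In particular, $\|\Psi\|_1\to0$.

Integrating by parts, the impulse of the potential up to time $\tau$ consists of the kicks $-\kappa\sin(y\pm\chi)$ and a remainder bounded by $|\Psi(\tau)|+\|\Psi\|_1\sup|y'|$. Variation of constants gives

$$|y'(\tau)|\le e^{-g(\tau+\pi/2)}|y'(-\pi/2)|+C(1+\|W\|_\infty)+o(1)\sup|y'|,$$

where the suprema are over the period and $W(-\pi/2)=0$. The last term can be absorbed, leaving a contraction of $|y'|$ over one period up to $C(1+\|W\|_\infty)$. The stationary second moments of $\sup|y'|$ are therefore uniformly bounded.

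For a fixed noise path and convergent initial data, the paths $y$ are uniformly Lipschitz, and the remainder tends to zero away from the kicks. They converge to the unique solution of

$$y''+gy'=\phi-\kappa\sum_n\sin(y+\chi_n)\,\delta(\tau-n\pi)+\sqrt{2g\vartheta}\,\zeta,\qquad\chi_n=(-1)^n\chi.\tag{9}$$

The velocities at the end of the period converge too. Along a subsequence, the stationary laws thus converge to a $2\pi$-periodic stationary law of (9). Their mean displacements converge by uniform integrability. Since (4) is continuous in the parameters, it suffices to prove (5) for every such law of (9).

*Fourier recursion.* Put $y_n=y(n\pi)$ and $p_n=g^{-1}(1-\lambda)\,y'(n\pi-)$. Then

$$p_n^+=p_n-K\sin(y_n+\chi_n),\qquad y_{n+1}=y_n+p_n^++\xi_n,\qquad p_{n+1}=\lambda p_n^++\xi_n'.$$

The pairs $(\xi_n,\xi_n')$ are independent, identically distributed, nondegenerate Gaussians. Their characteristic function satisfies $|N(k,z)|\le e^{-c_0(k^2+z^2)}$, with $c_0>0$ uniform on the compact parameter set. Stationarity gives $\langle|p_n^+|\rangle\le CK$ for $K\ge1$. Averaging (9) gives

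$$\frac{\gamma\langle v\rangle}f=1-\frac K{2F}\sum_{n=0,1}\langle\sin(y_n+\chi_n)\rangle,\qquad F=\frac{\pi\phi(1-\lambda)}g.\tag{10}$$

For $k\in\mathbb Z$ and $z\in\mathbb R$, let $H_n(k,z)=\langle e^{i(ky_n+zp_n)}\rangle$. Define $H_n^+$ in the same way with $p_n^+$. The Jacobi–Anger expansion yields

$$\begin{aligned}H_{n+1}(k,z)&=N(k,z)\,H_n^+(k,k+\lambda z),\\H_n^+(k,z)&=\sum_mJ_m(-Kz)\,e^{im\chi_n}H_n(k+m,z).\end{aligned}\tag{11}$$

Van der Corput's lemma and one integration by parts in Bessel's integral give $|J_m(x)|\le C(1+|m|)|x|^{-1/2}$. Therefore

$$|H_n^+(k,z)|\le C(1+|k|)\,|Kz|^{-1/2}.\tag{12}$$

We claim that for fixed $c$, as $K\to\infty$ and uniformly in $z$,

$$H_n^+(-c,z)=e^{ic\chi_n}J_c(-Kz)\prod_{j\ge1}J_0(\lambda^jKz)+o(1).\tag{13}$$

If $|Kz|\ge X$, both sides are $O(X^{-1/2})$. Suppose instead that $|Kz|\le X$, with $X$ fixed. For $k'\ne0$ and large $K$, we have $|k'+\lambda z|\ge1/2$. Equations (11) and (12) then give

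$$|H_n(k',z)|\le C(1+|k'|)e^{-c_0k'^2}K^{-1/2}.$$

Up to $O(K^{-1/2})$, only the term with $k+m=0$ remains in (11). It contains $H_n(0,z)=(1+o(1))H_{n-1}^+(0,\lambda z)$. Repeating this step $j$ times produces the first $j$ factors of the product. The remaining factor differs from one by at most

$$\lambda^{j+1}|z|\,\langle|p^+|\rangle\le C\lambda^{j+1}X.$$

Letting $K$, then $j$, and then $X$ tend to infinity proves (13).

Now iterate (11) from $(k,z)=(1,0)$, naming the two summation indices $b-1$ and $-b-c$. This gives the exact identity

$$\begin{aligned}\langle e^{i(y_n+\chi_n)}\rangle=\sum_{b,c}{}&\mathcal N_{bc}\,e^{i(2-2b-c)\chi_n}J_{b-1}(-K)\,J_{b+c}\big(K(\lambda+b)\big)\\&\times H_{n-3}^+(-c,\lambda^2+b\lambda-c),\end{aligned}\tag{14}$$

where $\mathcal N_{bc}=N(1,0)N(b,1)N(-c,\lambda+b)$.

We have $|\lambda+b|\ge\min(\lambda,1-\lambda)$. Hence $K$ times the $(b,c)$ term is at most $C(1+|b|+|c|)^2e^{-c_0(b^2+c^2)}$. The sum can therefore be truncated uniformly in $K$. By (12), $K$ times a remaining term tends to zero unless $\lambda^2+b\lambda-c\to0$. Its continuous, $K$-independent coefficients may thus be evaluated at the corresponding resonance.

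*The Gaussian factor.* Let $(m_0,\dots,m_3)=(1,b-1,-b-c,c)$. At resonance, the first line of (11) shows that $\mathcal N_{bc}=\langle e^{iY}\rangle$, where $Y=\sum_jm_jy_{n-j}$ is evaluated for the particle without kicks. This Gaussian variable does not depend on the initial state. Its mean is

$$-\frac{\pi\phi}{g}\sum_jjm_j=\phi Q_r.$$

The free displacement over time $\tau$ has variance $2\vartheta(g\tau-1+e^{-g\tau})/g^2$. Since $\sum m_j=0$,

$$\operatorname{Var}Y=-\frac\vartheta{g^2}\sum_{i,j}m_im_j\big(\pi g|i-j|+\lambda^{|i-j|}\big).$$

The partial sums of the $m_j$ are $1,b,-c,0$. The weighted sums $\sum_{i\le j}m_i\lambda^{j-i}$ are $1,q-1,-q,0$. Consequently

$$-\sum_{i,j}m_im_j|i-j|=2(1+b^2+c^2),$$

$$\sum_{i,j}m_im_j\lambda^{|i-j|}=(1-\lambda^2)\big[1+(q-1)^2+q^2\big]=2\nu_r.$$

Thus $\Sigma_r>0$ and $\mathcal N_{bc}=e^{i\phi Q_r-\vartheta\Sigma_r}$. Insert (13) into (14), average over the parity of $n$, and use (10) with $\phi Q_r=F(1+q)$. The result is (4) and (5). ∎

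### C. Proof of Theorem 3

**Lemma 6.** *There are a resonance $*$ and $\vartheta_0>0$ such that, for each $\vartheta\in(0,\vartheta_0]$, some $\phi>0$ gives $\mathcal E_*>1>\sup_{r\ne*}\mathcal E_r$.*

*Proof.* Write $\ell=\pi g_r$. Since $\lambda_r|q|=|c|\ge1$, we have $\ell/(1-\lambda_r)\le1+\ell\le1+\ln|q|$. Using $|\operatorname{sinc}x|\le1/|x|$,

$$\mathcal E_r\le\frac{1+\ln|q|}{\phi\sqrt{|q|}}\qquad(\vartheta\ge0).\tag{15}$$

Only finitely many resonances have $|q|$ below a given bound. For $\phi$ bounded away from zero, only finitely many can therefore have $\mathcal E_r\ge1/2$.

Some $B_r$ exceed one. Indeed, for $c=1$ and $b\to\infty$, we have $\lambda_r\to0$, $\max|\Lambda_r|\to\max|J_1|$, and $B_r\to\infty$. On the other hand, $\sup_x|J_m(x)|$ decreases with $m\ge0$ [19], so $|J_c|\le\max|J_1|<0.6$. If $|q|\le4$, then $B_r\le3/\pi<1$.

The inequality $\mathcal E_r>1$ is equivalent to $\vartheta<\vartheta_r(\phi)$, where

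$$\vartheta_r(\phi)=\Sigma_r^{-1}\ln\big(B_r|\operatorname{sinc}\phi Q_r|\big).$$

We first show that two distinct resonances with $|q|,|q'|>4$ cannot have the same function $\vartheta_r$ on an interval. If they did, the poles and residues of the derivative would give $|Q_r|=|Q_{r'}|$ and $\Sigma_r=\Sigma_{r'}$.

The first equality makes $t=\ell'/\ell$ rational, and we may assume $t>1$. The second reads

$$\ell(1+b^2+c^2)-\nu_r=\frac{\ell(1+b'^2+c'^2)}t-\frac{\nu_{r'}}{t^2}.$$

By Lindemann's theorem $\ell$ is transcendental, so $\nu_{r'}=t^2\nu_r$.

Write $t=m/n$. The number $\lambda_{r'}^n=\lambda_r^m$ is an algebraic integer in $(0,1)$, hence irrational. Both resonances therefore generate the same quadratic field. Its conjugation sends $\lambda_r\mapsto-q$ and $q\mapsto-\lambda_r$, and likewise for $r'$. Conjugating the last two identities gives $|q'|=|q|^t$ and $\Xi(t)=\Xi(1)$, where

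$$\Xi(t)=t^{-2}\big(|q|^{2t}-1\big)\big(1+\lambda_r^t+\lambda_r^{2t}\big).$$

For $t\ge1$, however,

$$t(\ln\Xi)'\ge2t\ln|q|-2-2\ell te^{-\ell t}\ge2\ln4-2-2/e>0.$$

This is a contradiction.

Let $\phi_*$ be the supremum of the $\phi$ at which some $\vartheta_r(\phi)$ is positive. It is positive and, by (15), finite. Sufficiently near $\phi_*$, only the finitely many $r$ with $\vartheta_r(\phi_*)=0$ can have $\vartheta_r\ge0$. They have $B_r>1$, so their functions are distinct and analytic there. On a small interval to the left of $\phi_*$, these functions are strictly ordered. The largest, belonging to a resonance $*$, is positive and decreases strictly to zero.

For every small $\vartheta>0$, choose $\phi$ slightly below the point at which this largest function equals $\vartheta$. Then it alone exceeds $\vartheta$, and (15) makes the supremum over the other resonances strictly less than one. ∎

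*Proof of Theorem 3.* Let $g_*$ belong to the resonance of Lemma 6, and set $C_*=2g_*/\sqrt{\vartheta_0}$. The inequalities of the lemma persist under small changes of $\vartheta$. On $\Theta=[\vartheta_0/(16R^2),\vartheta_0]$, finitely many values of $\phi$ therefore suffice, with a common margin $\mu\in(0,1)$:

$$\mathcal E_*\ge1+\mu,\qquad\mathcal E_r\le1-\mu\quad(r\ne*).$$

Apply Proposition 2 with $\eta=\mu/4$ to these parameters and to $g\in[g_*/(2R),2Rg_*]$. Take $n_0$ large enough to include $*$.

Let $x_*$ maximize $|\Lambda_*|$. For large $K$, define $g^\dagger=g_*+O(1/K)$ by $K(\lambda^2+b\lambda-c)=x_*$. Then $K(\lambda+b)=Kq+\text{const}+o(1)$. Recall that

$$J_m(x)=\sqrt{\frac2{\pi x}}\,\Big[\cos\Big(x-\frac{m\pi}2-\frac\pi4\Big)+O(1/x)\Big],\qquad x\to+\infty.$$

Since $q$ is irrational, the line $(K,Kq)$ is dense on the torus. There are thus arbitrarily large $K$ for which the cosines of both Bessel factors in (4) are arbitrarily close to $\pm1$. Also $b+c\ne1$, because $-1$ is not a root of the quadratic. We can therefore choose $\chi$ to make $S_*$ negative and as close to $-\mathcal E_*$ as desired. The other terms at $g^\dagger$ tend to zero. Fix such a large $K$.

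Given $\gamma^*$, put $\omega=\gamma^*/g^\dagger$. Then $\vartheta=D/\omega^2\in\Theta$, and $\omega\to0$ uniformly as $D\to0$. Choose the corresponding $\phi$, put $f=\phi\omega^2$, and choose $a$ to give the required $K$ at $\gamma^*$. A relative change of $a$ of order $1/Z$ sets $\chi$ modulo $2\pi$, while changing $K$ by $o(1)$. Equation (5) gives $\gamma^*\langle v\rangle/f\le-\mu/2$ at the target.

For the other frictions in $[\gamma^*/R,R\gamma^*]$, the values of $\phi$ and $\vartheta$ are unchanged. The kick strength stays within a fixed factor of $K$. If $K$ was taken large enough in terms of $\delta$, then $S_*$ is negligible for $|\gamma/\gamma^*-1|\ge\delta$. The finitely many resonances are distinct, so at most one other term is not negligible. Its modulus is at most $1-\mu+o(1)$. Hence $\gamma\langle v\rangle/f\ge\mu/2$.

Since $f/\gamma=\omega\phi/g$, the theorem holds with $\beta=\mu\min\phi/(4Rg_*)$. ∎

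### D. Independent control of all species

The next lemma uses polynomial approximation in the manner of ensemble control [20].

**Lemma 7.** *Let $\gamma\mapsto u_\gamma$ be continuous from $I$ into $L^1(0,\mathsf T)$, with values $u_\gamma(t)\in[-1,1]$. For every $\epsilon>0$, there is a trigonometric polynomial $A$ in the odd harmonics of $\pi/\mathsf T$ such that the antiperiodic solution of $\ddot X_\gamma+\gamma\dot X_\gamma=A$ satisfies*

$$\Big|\int_0^t\big(e^{iX_\gamma}-u_\gamma\big)\,dt'\Big|\le\epsilon\qquad(\gamma\in I,\ 0\le t\le\mathsf T).$$

*Proof.* After smoothing in time, we may assume that $u$ is jointly continuous. We construct $P$ with $\dot X_\gamma+\gamma X_\gamma=P$, and then set $A=\dot P$.

Let $\varrho\ge0$ be a nonzero smooth bump supported in $(0,d)$. The pulse $P=\sum_kc_k\varrho^{(k)}$ contributes

$$\Big(\sum_kc_k(-\gamma)^k\Big)\int_0^de^{-\gamma(d-t)}\varrho(t)\,dt$$

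to $X_\gamma(d)$. The integral is positive. By the Weierstrass theorem, an arbitrarily short pulse can therefore bring $X_\gamma$ uniformly close to any continuous function of $\gamma$.

Start from $X_\gamma(0)=0$, and divide $[0,\mathsf T]$ into cells of small length $d_0$, beginning at times $t_k$. At the start of cell $k$, use a pulse of duration $d_0^2$ to bring $X_\gamma$ within $d_0$ of $(-1)^k\arccos u_\gamma(t_k)$. Put $P=0$ for the rest of the cell, during which $X_\gamma$ changes by $O(d_0)$.

The pulses occupy a vanishing fraction of the time, and $|e^{iX_\gamma}|=1$ during them. Over two adjacent cells, $e^{iX_\gamma}$ averages to $u_\gamma+o(1)$. This gives the required estimate as $d_0\to0$.

Use one last short pulse to make $|X_\gamma(\mathsf T)|\le d_0$, and extend $P$ antiperiodically. The antiperiodic solution differs from the constructed one by

$$-\frac{X_\gamma(\mathsf T)\,e^{-\gamma t}}{1+e^{-\gamma\mathsf T}}=O(d_0).$$

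Finally, replace the smooth function $P$ by a uniformly close Fourier partial sum. ∎

### E. Steering one species

Consider the controlled equation

$$\ddot y+\gamma\dot y=f-u(t)\sin y+\sqrt{2\gamma D}\,\zeta,\qquad|u|\le1.\tag{16}$$

Whenever the force other than friction and noise is bounded by $1+f$,

$$\langle\dot y(t)^2\rangle^{1/2}\le e^{-\gamma t}\langle\dot y(0)^2\rangle^{1/2}+\frac{1+f}\gamma+\sqrt D.\tag{17}$$

**Lemma 8.** *Let $0<f<2/\pi$, $\gamma_0>0$ and $\eta>0$. Let $w_0$ be $V(\gamma_0,f)$ or $-V(\gamma_0,-f)$, and fix a bound on $\langle\dot y(0)^2\rangle$. There are a neighbourhood of $\gamma_0$, a constant $C$ and, for every small $D>0$, a control $u$ such that*

$$|\langle y(t)-y(0)\rangle-w_0t|\le\eta t+CD^{-2}\qquad(0\le t\le D^{-3})$$

*for all $\gamma$ in that neighbourhood and all initial laws obeying the bound.*

*Proof.* Steps 1–3 concern $D=0$ and $\gamma=\gamma_0$. Feedback laws are evaluated along one nominal trajectory, so the resulting controls depend only on time. Put $\alpha=\arcsin f$ and $v_0=f/\gamma$.

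*Step 1: a stable orbit with velocity near $w_0$.* If $w_0=0$, choose $y\in(\alpha,\pi/2)$ and the constant control $u=f/\sin y$. This gives an asymptotically stable equilibrium.

Otherwise put $s=\pm y$ and $h=\pm f$, with the sign of $w_0$. The feedback

$$\bar u(s)=-(1-\epsilon)\operatorname{sgn}\sin s+\epsilon\cos s$$

produces the force $G_\epsilon=h+(1-\epsilon)|\sin s|-\epsilon\sin s\cos s$. For small $\epsilon>0$, it has a running solution $s^*(t)$ with speed close to $|w_0|$.

Use the periodic control $u(t)=\bar u(s^*(t))$. A perturbation $\Delta$ of the orbit obeys

$$\ddot\Delta+\gamma\dot\Delta=\big(G_\epsilon'(s^*)-\epsilon\sin^2s^*\big)\Delta.$$

The function $p=\dot s^*>0$ solves this equation without its last term. Substituting $\Delta=pz$ gives

$$\frac d{dt}\big(e^{\gamma t}p^2\dot z\big)=-\epsilon\,e^{\gamma t}p^2z\sin^2s^*.\tag{18}$$

At $\epsilon=0$, the Floquet exponents are $0$ and $-\gamma$, and the leading solution is constant. For small $\epsilon$, the leading multiplier is therefore real and near one, with a solution $z>0$. For this solution, $e^{\gamma t}p^2\dot z\to0$ as $t\to-\infty$. Equation (18) then gives $\dot z<0$. The leading multiplier is below one, and the orbit is asymptotically stable.

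*Step 2: reaching it from one freely drifting state.* Take $y_1$ slightly below $\pi-\alpha$. Since $f<2/\pi$, the integral $\int_y^{y_1}(|\sin y'|-f)\,dy'$ is positive for all $y<y_1$ and diverges as $y\to-\infty$.

Under the feedback $u=\operatorname{sgn}\sin y$, trace backwards the forward-moving trajectory that stops at $y_1$. Its kinetic energy at $y$ is at least this integral. It therefore passes through some state $(y_0,v_0)$.

From rest at $y_1$, we can move to rest at any point of $(\alpha,\pi-\alpha)$. To do so, follow a sufficiently slow smooth path with $u=(f-\ddot y-\gamma\dot y)/\sin y$. This settles the case $w_0=0$.

If $w_0>0$, then $G_\epsilon>0$, and the feedback $\bar u$ leads from any rest point to the running solution.

If $w_0<0$, let $s_m$ minimize the running energy $E^*(s)$. There $G_\epsilon(s_m)=\gamma\sqrt{2E^*(s_m)}>0$, so $|\sin s_m|>f$. We can thus bring the particle to rest at $s_m$ modulo $\pi$, and then apply $\bar u$. By (8), $E^*-E$ is strictly decreasing, whence

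$$E(s)>E^*(s)-E^*(s_m)\ge0\qquad(s>s_m).$$

The particle never stops and converges to the running solution.

In both running cases, switch to the periodic control, at the matching phase, once the trajectory is close enough to the orbit. By continuity, the resulting control brings a whole neighbourhood of $(y_0,v_0)$ into the basin of the stable orbit.

*Step 3: gathering the phases.* Start with velocity $v_0$ and arbitrary position. Apply $u=\mu\cos v_0t$ for a time $t_1/\mu$, with $\mu$ small. The variable $\psi=y-v_0t$ satisfies

$$\ddot\psi+\gamma\dot\psi=-\frac\mu2\big[\sin\psi+\sin(\psi+2v_0t)\big],\qquad|\dot\psi|\le\mu/\gamma.$$

Integration by parts shows that the time integral of the oscillating force is $O(\mu(1+t_1))$. By Gronwall's inequality, for fixed $t_1$, the phase stays within $O(\mu)$ of the solution of $\gamma\dot\psi=-(\mu/2)\sin\psi$.

Fix $\eta'>0$, take $t_1$ large, and then take $\mu$ small. All phases outside an arc around $\pi$ of relative length $\eta'$ end arbitrarily close to $\psi=0$ modulo $2\pi$. A wait with $u=0$, lasting at most $2\pi/v_0$, carries them into the neighbourhood found in Step 2.

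*Step 4: adding noise.* Choose a small ball around the stable orbit, in a norm in which its period map contracts. By compactness, the controls above bring all the good phases into its interior in a fixed finite time.

This capture, and the invariance of the ball, persist for $\gamma$ near $\gamma_0$ and initial velocity near $v_0$. They also persist whenever the increments of $\sqrt{2\gamma D}\,W$ during the preparation and during each period stay below a fixed threshold. Each such condition fails with probability at most $Ce^{-c_1/D}$, for some $c_1>0$. The probability of any failure before time $D^{-3}$ tends to zero.

Precede the whole protocol by an interval of length $D^{-2}$ with $u=0$. Given the initial state, the position at its end is Gaussian with variance of order $1/D$. It is therefore asymptotically uniform modulo $2\pi$, while $\dot y-f/\gamma\to0$ in probability. The protocol succeeds with probability at least $1-\eta'-o(1)$.

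On success, the particle follows the stable orbit after a time $O(D^{-2})$. By (17) and the Cauchy–Schwarz inequality, failures contribute at most $C\sqrt{\eta'+o(1)}\,t$ to the error. Taking $\epsilon$ and $\eta'$ small proves the lemma. ∎

### F. Proof of Theorem 4

We combine the controls by time sharing, an idea used for finitely many species in Ref. [13]. By (7), at each $\gamma_0\in I$ we can write

$$w(\gamma_0)=\theta V(\gamma_0,f)-(1-\theta)V(\gamma_0,-f),\qquad0\le\theta\le1.$$

Apply Lemma 8 to both extreme velocities, and shrink the common neighbourhood so that $|w(\gamma)-w(\gamma_0)|<\eta$ on it. Choose a finite subcover, with centres $\gamma_j$, weights $\theta_j$ and a subordinate continuous partition of unity $\rho_j$.

Set $\mathsf T=D^{-3}$. Define $u_\gamma$ by running, for each $j$ in turn, the two controls for the durations $\theta_j\rho_j(\gamma)\mathsf T$ and $(1-\theta_j)\rho_j(\gamma)\mathsf T$. Translations are continuous in $L^1$, so $\gamma\mapsto u_\gamma$ is continuous. Equation (17) supplies a common velocity bound at the start of each segment. Summing the estimates of Lemma 8, the solution $\tilde y$ of (16) satisfies, uniformly on $I$,

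$$\Big|\frac{\langle\tilde y(\mathsf T)-\tilde y(0)\rangle}{\mathsf T}-w(\gamma)\Big|\le2\eta+O(D).\tag{19}$$

Fix $D$ small enough that the right side is below $3\eta$, and take $A$ from Lemma 7. In the stationary state of (1), the variable $y=x-X_\gamma$ feels the force $f-\operatorname{Im}(e^{iy}e^{iX_\gamma})$. By (17), its velocity is bounded in mean square independently of $A$.

Let $\tilde y$ have the same initial data and noise as $y$. Integration by parts gives

$$\Big|\int_0^te^{iy}\big(e^{iX_\gamma}-u_\gamma\big)\,dt'\Big|\le\epsilon\Big(1+\int_0^{\mathsf T}|\dot y|\,dt'\Big).$$

Gronwall's inequality yields $\langle|y(\mathsf T)-\tilde y(\mathsf T)|\rangle\le C_{\mathsf T}\epsilon$, with $C_{\mathsf T}$ independent of $A$ and of $\gamma\in I$.

During the second half period, $X_\gamma$ changes sign. Since $u_\gamma$ is real, the same estimates apply. The mean displacement of $y$ over the full period is $2\mathsf T\langle v\rangle$. For sufficiently small $\epsilon$, Eq. (19) therefore gives $|\langle v\rangle-w|<4\eta$ throughout $I$. As $\eta$ was arbitrary, the theorem follows. ∎
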